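\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\spl}{split}
\DeclareMathOperator{\diam}{diam}

\title{Measure universal sets for the projective group of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a set of real numbers projectively universal if every set of positive Lebesgue measure contains a M\"obius image of it. We determine the topological types of the compact sets with this property: they are exactly those of finite Cantor--Bendixson rank. Among compact null sets with rapidly shrinking gaps, universality is equivalent to the finiteness of a splitting number. For splitting number $k$ and nearly isometric copies, the critical density differs from one by a quantity of exact order $1/k$. The proofs combine a second moment estimate on a tree, a multilinear smoothing inequality, and a critical percolation process.
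\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A set $A\subset\R$ is called measure universal if every measurable set of positive Lebesgue measure contains an affine copy $x+tA$ with $t\neq0$. Finite sets are measure universal, by the Lebesgue density theorem. In 1974 Erd\H{o}s \cite{Erdos} conjectured that there are no others. The conjecture is open; see \cite{JLM} for a survey of it and of its variants.

Most of the literature goes in the negative direction, constructing large sets that avoid a given pattern. Falconer \cite{Falconer} and Eigen \cite{Eigen} treated slowly decreasing sequences, Bourgain \cite{Bourgain} treated sums of three infinite sets, and Kolountzakis \cite{Kolountzakis} gave a probabilistic criterion. Recent preprints cover geometric progressions \cite{OpenAI,IY} and uncountable sets \cite{Uncountable}. Avoidance of polynomial, analytic and other nonlinear images is studied in \cite{BurginYip,Toral,Uncountable}.

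In the positive direction, Feng, Lai and Xiong \cite{FLX} showed that every set of positive measure contains a bi-Lipschitz image of any lacunary sequence. They obtained the same conclusion for a certain set with infinitely many limit points, and asked about more complicated sets. Their work is the closest predecessor of ours. Its maps depend on infinitely many parameters, which allows the points to be placed one scale at a time.

We consider the problem for a finite-dimensional group. By Lie's classification, a transitive Lie group action on the line is locally that of the translations, the affine maps, or the M\"obius maps
\[
g(a)=\frac{\alpha a+\beta}{\gamma a+\delta},\qquad \alpha,\beta,\gamma,\delta\in\R,\quad \alpha\delta\neq\beta\gamma .
\]
The last group is thus the only finite-dimensional enlargement of the one in Erd\H{o}s's problem, and it has just one more parameter.

\begin{definition}
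A set $A\subset\R$ is \emph{projectively universal} if for every measurable $E\subset\R$ with $|E|>0$ there is a M\"obius map $g$ with $g(A)\subset E$. Here $|\cdot|$ denotes Lebesgue measure.
\end{definition}

\subsection{Results}

Our criterion is a metric version of the splitting number that Bateman \cite{Bateman} used to study direction sets admitting Kakeya sets.

\begin{definition}
A \emph{configuration of height $0$} is a single point. A \emph{configuration of height $k+1$} is the union of two configurations of height $k$ whose distance from each other is positive and at least as large as the diameter of each. The \emph{splitting number} $\spl(A)$ is the supremum of the heights of the configurations contained in $A$.
\end{definition}

In Section \ref{embedding section} we fix a sequence of absolute constants $K_n\geq 2n+20$. A sequence $(\ell_n)_{n\geq1}$ is \emph{rapid} if
\begin{equation}\label{rapid}
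0<\ell_n\leq \ell_{n-1}^{K_n}\quad\text{for all }n\geq1,\qquad\text{where }\ell_0=\tfrac12 .
\end{equation}
An infinite compact set of measure zero is \emph{sparse} if the lengths of its gaps (the bounded components of its complement), in decreasing order, form a rapid sequence. Nothing is assumed about the arrangement of the gaps. A sparse set may be a sequence, a Cantor set, or anything in between.

\begin{theorem}\label{main}
Let $A\subset\R$ be compact.
\begin{enumerate}[(a)]
\item Suppose that $\spl(A)=\infty$. For every $\epsilon>0$ there is a compact $E\subset[0,1]$ with $|E|\geq1-\epsilon$ such that $g(A)\not\subset E$ whenever $g$ is $C^2$ near $A$ and $g'\ne0$ on $A$.
\item If $A$ is sparse and $\spl(A)<\infty$, then $A$ is projectively universal.
\end{enumerate}
In particular, a sparse set is projectively universal if and only if its splitting number is finite.
\end{theorem}

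Write $A^{(k)}$ for the $k$th derived set of $A$. A compact set has \emph{finite Cantor--Bendixson rank} if $A^{(k)}=\emptyset$ for some integer $k$.

\begin{theorem}\label{classification}
A compact subset of $\R$ is homeomorphic to a projectively universal set if and only if it has finite Cantor--Bendixson rank.
\end{theorem}

So the projective analogue of Erd\H{o}s's conjecture is false, and the dividing line lies between finite and infinite rank. The proof also measures how universality deteriorates as the splitting number grows.

\begin{theorem}\label{threshold}
Let $A$ be sparse, with $\spl(A)=k<\infty$ and $\diam A\leq 1/(8k)$. Call a $C^1$ map $g$ nearly isometric if $1\leq g'\leq 1+1/k$ on the convex hull of $A$.
\begin{enumerate}[(a)]
\item Every compact $E\subset[0,1]$ with $|E|\geq 1-1/(48k)$ contains the image of $A$ under a nearly isometric M\"obius map.
\item Some compact $E\subset[0,1]$ with $|E|\geq1-C/k$ contains no nearly isometric image of $A$. Here $C$ is an absolute constant.
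\end{enumerate}
\end{theorem}

The main contributions are the embedding statements, which hold in every finite rank with the sharp dependence on $k$. For uncountable sets and affine maps, Theorem \ref{main}(a) is the result of \cite{Uncountable}, where nonlinear images of Cantor sets are also considered. We claim no novelty for that case. We include a full proof because Theorem \ref{classification} requires countable sets as well.

Our method does not decide the original affine conjecture. It relies on the linear independence of the functions $\sigma\mapsto(\sigma-a)^{-1}$, $a\in A$, whereas any three points of an affine copy satisfy a fixed linear relation.

\section{Overview of the proof of Theorem \ref{main}}

\subsection{Steps of the proof and layout}

Both halves of the theorem concern the tree formed by the clusters of $A$. A percolation estimate on this tree shows that a set meeting all copies of $A$ can be small, and a second moment estimate limits how small. The pairing of these two tools is familiar from Lyons \cite{Lyons} and from the Kakeya constructions of Bateman and Katz \cite{BatemanKatz,Bateman}.

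To embed $A$ in $E$, we locate the image of $A$ at finer and finer resolutions. At each step one cluster divides in two. The offset between its two halves is essentially forced by earlier choices. All other clusters can be adjusted independently, by a smoothing inequality proved in Section \ref{smoothing section} from the geometric facts of Section \ref{geometry section}. Each cluster can therefore be given its own set of bad positions, defined by backward induction. The key estimate, Lemma \ref{bad set}, bounds the measure of the bad starting positions by $O(k)\,|[0,1]\setminus E|$, however many points are involved. The embedding is completed in Section \ref{embedding section}.

To avoid $A$, we select one point from each copy by a walk down the tree. For a fixed dilation factor, a given real number can be selected only if a critical percolation survives. The dilation factor plays the role of time, and in Section \ref{percolation section} we show that there are no exceptional times. The avoiding sets are built in Section \ref{avoidance section}. The elementary passage between compact sets and trees is in Section \ref{tree section}.

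\subsection{Reduction to two propositions}\label{reduction}

A \emph{rapid family} consists of real numbers $(a_n)_{n\geq0}$, a parent map $\pi$ with $0\leq\pi(n)<n$, and a rapid sequence $(\ell_n)$ such that
\begin{equation}\label{family}
d_n:=a_n-a_{\pi(n)}\quad\text{satisfies}\quad \ell_n\leq|d_n|\leq2\ell_n,\qquad n\geq1 .
\end{equation}
It has \emph{height at most $k$} if every index is carried to $0$ by at most $k$ applications of $\pi$. We translate so that $\inf_n a_n=0$. Given a closed interval $J\subset[1,2]$ with $|J|\geq\ell_1$, we use the M\"obius maps
\begin{equation}\label{maps}
g(a)=y+\tau\,\frac{\sigma a}{\sigma-a},\qquad (y,\tau,\sigma)\in[0,1]\times J\times[2,3].
\end{equation}

\begin{proposition}\label{embedding}
Let $(a_n)$ be a rapid family of height at most $k$. Let $E\subset[0,1]$ be compact, with $|E|\geq1-(32k+16)^{-1}$. Then some map \eqref{maps}, after addition of an integer, sends every $a_n$ into $E$.
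\end{proposition}

Next let $X$ be a configuration of height $k$. Index its subconfigurations $X_v$ by binary words $v$ of length at most $k$, so that $X_\emptyset=X$ and $X_v=X_{v0}\cup X_{v1}$, with $X_{v0}$ on the left. Put $x_v=\min X_v$ and $D_v=x_{v1}-x_v$. We call $X$ \emph{$\lambda$-thin} if $\diam X\leq\lambda$ and $\diam X_{vi}\leq\lambda D_v$ for all $|v|<k$ and $i=0,1$.

\begin{proposition}\label{avoidance}
Let $A$ be compact.
\begin{enumerate}[(a)]
\item If $A$ contains a $\lambda$-thin configuration of height $k$ for all $k$ and all $\lambda>0$, then the conclusion of Theorem \ref{main}(a) holds.
\item If $A$ contains a $(8k)^{-1}$-thin configuration of height $k\ge1$, then the conclusion of Theorem \ref{threshold}(b) holds.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{main}, \ref{classification} and \ref{threshold}]
Theorems \ref{main}(a) and \ref{threshold}(b) follow from Proposition \ref{avoidance} and Lemma \ref{thin}.

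Let $A$ be sparse with $\spl(A)=k$. By Lemma \ref{encoding}, it is the closure of a rapid family of height at most $k$. By the density theorem, any set of positive measure has a compact subset with an affine image satisfying the hypothesis of Proposition \ref{embedding}. Taking $J=[1,2]$ gives Theorem \ref{main}(b).

For Theorem \ref{threshold}(a), take $J=[1,1+1/(2k)]$. On the convex hull of $A$ we have
\[
1\leq g'(a)=\frac{\tau\sigma^2}{(\sigma-a)^2}\leq\tau(1+2\diam A)\leq 1+\frac1k ,
\]
and $32k+16\leq48k$.

A compact set of infinite rank has infinite splitting number by Lemma \ref{rank}(a), so it is not projectively universal. A compact set of finite rank is, by Lemma \ref{rank}(b), homeomorphic to a subset of a rapid family of finite height. That subset is projectively universal by Proposition \ref{embedding} and the density theorem. Since rank is a topological invariant, Theorem \ref{classification} follows.
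\end{proof}

\section{Geometric facts}\label{geometry section}

Condition \eqref{rapid} implies
\begin{equation}\label{tails}
\ell_n\leq2^{-2n-20},\qquad \sum_{m>n}\ell_m\leq\frac{\ell_n^2}{100}\qquad(n\geq1).
\end{equation}
Fix a rapid family. Its points lie in $[0,3\ell_1]$. Fix also $n\geq2$, and put
\[
p=\pi(n),\qquad \mathcal I=\{0,\dots,n-1\}\setminus\{p\},\qquad m=\#\mathcal I=n-1,\qquad\rho=\ell_{n-1}/2 .
\]

\begin{lemma}\label{separation}
If $i\neq j$ are at most $n$ and $\{i,j\}\neq\{p,n\}$, then $|a_i-a_j|\geq\rho$.
\end{lemma}

\begin{proof}
Following the path from $i$ to $j$ in the tree defined by $\pi$, we write $a_i-a_j$ as a signed sum of terms $d_l$ with distinct indices. The least index that occurs is at most $n-1$. Now apply \eqref{family} and \eqref{tails}.
\end{proof}

We describe a map \eqref{maps} in coordinates adapted to the close pair $a_p,a_n$. Set
\[
x=g(a_p),\qquad t=\kappa(\sigma)\tau,\qquad \kappa(\sigma)=\frac{\sigma^2}{(\sigma-a_p)(\sigma-a_n)}\in[1,\tfrac32].
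\]
From the identity $g(a)-g(b)=\tau\sigma^2(a-b)/((\sigma-a)(\sigma-b))$ we obtain
\begin{equation}\label{coordinates}
g(a_n)=x+td_n,\qquad g(a_j)=x+tc_j(\sigma),\qquad c_j(\sigma)=(a_j-a_p)\frac{\sigma-a_n}{\sigma-a_j}\quad(j\in\mathcal I).
\end{equation}
Note that $|c_j|\leq1/3$. Varying $\sigma$ with $(x,t)$ fixed keeps the images of the close pair still. The next lemma says that the other points then obey no approximate linear relation.

\begin{lemma}\label{sublevel}
Let $b\in\R$ and $\xi\in\R^{\mathcal I}$, with $\max_j|\xi_j|\geq(2m)^{-1/2}$. For all $\epsilon>0$,
\[
\Bigl|\Bigl\{\sigma\in[2,3]:\Bigl|b+\sum_{j\in\mathcal I}\xi_jc_j(\sigma)\Bigr|\leq\epsilon\Bigr\}\Bigr|\leq C_n\rho^{-2}\epsilon^{1/m}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set in question. The polynomial
\[
P(\sigma)=\Bigl(b+\sum_j\xi_jc_j(\sigma)\Bigr)\prod_{i\in\mathcal I}(\sigma-a_i)
\]
has degree at most $m$, and $|P|\leq3^m\epsilon$ on $S$. By Lemma \ref{separation},
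\[
|P(a_j)|=|\xi_j|\,|a_j-a_p|\,|a_j-a_n|\prod_{i\in\mathcal I\setminus\{j\}}|a_j-a_i|\geq|\xi_j|\rho^{m+1}.
\]
The claim follows from the Remez inequality $\sup_{[0,3]}|P|\leq(12/|S|)^m\sup_S|P|$.
\end{proof}

\section{Encoding compact sets by trees}\label{tree section}

\begin{lemma}\label{encoding}
A sparse set $A$ with $\spl(A)\leq k$ is the closure of a rapid family of height at most $k$, whose rapid sequence consists of the gap lengths of $A$.
\end{lemma}

\begin{proof}
The $n$ longest gaps cut $A$ into $n+1$ pieces. Since $|A|=0$, each piece has diameter at most $\sum_{m>n}\ell_m$. We label the pieces inductively, giving $A$ the label $0$. The $n$th gap cuts some piece $Y$ into $Y'$ and $Y''$, named so that $\spl(Y'')\leq\spl(Y')$. Let $\pi(n)$ be the label of $Y$. The piece $Y'$ inherits this label, and $Y''$ receives the label $n$.

The pieces with label $i$ shrink to a point $a_i$. These points are dense in $A$ and satisfy \eqref{family}. By \eqref{tails}, a configuration in $Y'$ and one of the same height in $Y''$ together form a configuration. Hence $\spl(Y'')\leq\spl(Y)-1$. If $s_i$ is the splitting number of the first piece labelled $i$, then $s_0\le k$ and $0\leq s_n\leq s_{\pi(n)}-1$. This bounds the height by $k$.
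\end{proof}

\begin{lemma}\label{thin}
A compact set of infinite splitting number contains $\lambda$-thin configurations of every height, for every $\lambda>0$. In a sparse set $A$, every configuration is $(\diam A)$-thin.
\end{lemma}

\begin{proof}
In any configuration, $\diam X_{vi}\leq\frac12\diam X_v$. Choose $j$ with $2^{-j}\max(1,\diam A)\leq\lambda$, and take a configuration of height $j+k(j+1)$. Replace it by one of its subconfigurations $j$ levels down. Then replace each of the two halves of the latter by a subconfiguration $j$ levels further down, and continue. The result is $\lambda$-thin and has height $k$.

Now let $A$ be sparse, and let $\ell_n$ be the length of the longest gap in the convex hull of $X_v$. Then $\diam X_v<2\ell_n$, so this gap lies between $X_{v0}$ and $X_{v1}$. By \eqref{tails}, $\diam X_{vi}\leq\ell_n^2\leq(\diam A)D_v$.
\end{proof}

\begin{lemma}\label{rank}
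Let $A\subset\R$ be compact and nonempty.
\begin{enumerate}[(a)]
\item If $A^{(k)}\neq\emptyset$, then $\spl(A)\geq k$.
\item If $A^{(k)}=\emptyset$, then $A$ is homeomorphic to a subset of a rapid family of height at most $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show by induction that every neighbourhood of a point of $A^{(k)}$ contains a configuration of height $k$ in $A$. For $k\geq1$, the neighbourhood contains two distinct points of $A^{(k-1)}$. Apply the induction hypothesis in very small neighbourhoods of these two points.

(b) List the words of length at most $k$ over the alphabet $\mathbb N$ as $v_0=\emptyset,v_1,\dots$, with each word after its parent. Let $v_{\pi(n)}$ be the parent of $v_n$. For a rapid sequence $(\ell_n)$, set $a_0=0$ and $a_n=a_{\pi(n)}+\ell_n$. These points are distinct by Lemma \ref{separation}.

Any sequence of distinct words has a subsequence in which a common prefix $v_i$ is followed by letters tending to infinity. The corresponding points tend to $a_i$. Thus $B=\{a_n\}$ is compact and $a_0\in B^{(k)}$. By the theorem of Mazurkiewicz and Sierpi\'nski \cite{MS}, every nonempty countable compact subset of $\R$ is homeomorphic to an ordinal interval $[0,\alpha]$. For $B$ we must have $\alpha\geq\omega^k$. The set $A$ is countable, and for it $\alpha<\omega^k$. Hence $A$ embeds in $B$.
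\end{proof}

\section{Percolation on the binary tree}\label{percolation section}

\subsection{Survival near criticality}

Suppose that each vertex $v$ of the binary tree declares its two edges $(v,v0)$ and $(v,v1)$ open or closed. The two declarations at a vertex may be dependent, but different vertices act independently and with the same law. The following is the standard estimate for a nearly critical branching process.

\begin{lemma}\label{survival}
Suppose that the expected number of open edges at a vertex is at most $1+L/k$, and that both are open with probability at least $1/4$. Then the probability of an open path from the root to level $k$ is at most $C_L/k$.
\end{lemma}

\begin{proof}
Let $u_i$ be the probability of reaching level $i$, and let $\mu=1+L/k$. By inclusion-exclusion, $u_{i+1}\leq\mu u_i-u_i^2/4$. So $v_i=\mu^{-i}u_i$ satisfies $v_{i+1}\leq v_i-v_i^2/(4\mu)$, and hence $1/v_{i+1}\geq1/v_i+1/(4\mu)$. It follows that $u_k\leq4\mu e^L/k$.
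\end{proof}

\subsection{Absence of exceptional times}\label{times}

Let the variables $\theta_v$ be independent and uniform on $\R/4\Z$. At time $t\in[1,2]$, declare
\begin{equation}\label{open}
(v,v0)\text{ open if }\theta_v\in[0,2],\qquad (v,v1)\text{ open if }\theta_v\in[2+t,4+t].
\end{equation}
Each edge is open with probability $1/2$. If $\theta_v\in[0,1]$, both edges at $v$ are open at all times. Let $\Gamma_k$ be the compact set of those $(\theta_v)_{|v|<k}$ for which, at some time, an open path joins the root to level $k$.

The next result is an analogue of the theorem of H\"aggstr\"om, Peres and Steif \cite{HPS} that critical dynamical percolation on a regular tree has no exceptional times. Our dynamics is different, so we give a proof.

\begin{proposition}\label{no times}
$\Pr(\Gamma_k)\to0$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of times at which the root is joined to every level. By compactness of $[1,2]$, $\Pr(\Gamma_k)$ decreases to $\Pr(\mathcal S\neq\emptyset)$.

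Let $j$ be a power of two, and partition $[1,2]$ into $j$ dyadic intervals $I$ of length $1/j$. Applying Lemma \ref{survival}, with $k=j$, to the edges that are open at some time in $I$ gives
\[
q_I:=\Pr(\mathcal S\cap I\neq\emptyset)\leq C/j .
\]
The number $N_j$ of intervals meeting $\mathcal S$ increases to $\#\mathcal S$. Therefore
\begin{equation}\label{finite}
\EE\,\#\mathcal S\leq C,\qquad \EE(\#\mathcal S-N_j)\to0 .
\end{equation}
Moreover, each fixed time almost surely lies outside $\mathcal S$. Since $\mathcal S$ is almost surely finite, two independent copies of it are almost surely disjoint.

Fix $I$, and call an edge \emph{firm} if it is open at all times in $I$. The expected number of firm edges at a vertex is $\mu=1-1/(4j)$, and both are firm with some probability $b\geq1/4$. Let $Y_i$ count the vertices at level $i$ which are joined to the root by firm edges and whose own copy of $\mathcal S$, defined from the subtree below them, meets $I$. By the disjointness just noted, $Y_i\leq\#(\mathcal S\cap I)$ almost surely.

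We have $\EE Y_i=\mu^iq_I$, while $r_i=\Pr(Y_i>0)$ satisfies
\[
r_0=q_I,\qquad r_{i+1}=\mu r_i-br_i^2 .
\]
Since $r_i\leq q_I\leq C/j$, we have $r_{i+1}\geq(1-(C+1)/j)r_i$. For large $j$ it follows that $r_i\geq cq_I$ for all $i\leq j$. Consequently
\[
\EE\bigl(\#(\mathcal S\cap I)-1\bigr)_+\geq\EE Y_j-r_j=b\sum_{i<j}\mu^{j-1-i}r_i^2\geq c'jq_I^2 .
\]
Summing over $I$ and using the Cauchy--Schwarz inequality,
\[
\EE(\#\mathcal S-N_j)\geq c'\Bigl(\sum_Iq_I\Bigr)^2\geq c'\Pr(\mathcal S\neq\emptyset)^2 .
\]
By \eqref{finite}, the last probability is zero.
\end{proof}

\section{The random M\"obius map and independence at fine scales}\label{smoothing section}

\subsection{A smoothing inequality}

The argument of this subsection is the degree lowering method of Peluse \cite{Peluse} and Peluse and Prendiville \cite{PP}. See \cite{KMPW} for real polynomial progressions, and \cite{Frantzikinakis} for the principle that seminorm control and equidistribution are all that the method needs. We give the details because we require rational coefficients and polynomial dependence on their separation.

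Write $\T=\R/\Z$ and $e_\xi(x)=e^{2\pi i\xi x}$. Let $r\geq1$ and $M\geq2$. Let $(\Sigma,\nu)$ be a measure space of mass at most one, let $c=(c_0,\dots,c_r):\Sigma\to[-1,1]^{r+1}$ be measurable, and let $I(s)\subset[0,1]$ be an interval depending measurably on $s$. Assume that
\begin{equation}\label{nondegenerate}
\nu\{s:|\xi\cdot c(s)|\leq\epsilon\}\leq M\epsilon^{1/r}\quad\text{for all unit vectors }\xi\in\R^{r+1}\text{ and }0<\epsilon\leq1 .
\end{equation}
For Borel functions on $\T$, define
\[
\Lambda(f_0,\dots,f_r)=\int_\Sigma\int_{I(s)}\int_\T\prod_{j=0}^rf_j\bigl(x+tc_j(s)\bigr)\,dx\,dt\,d\nu(s).
\]
Given $0<\eta\leq1$, we write $X\lessapprox1$ if $X\leq(M/\eta)^C$ and $X\gtrapprox1$ if $X\geq(\eta/M)^C$, where $C$ depends only on $r$. All functions $f_j$ in this subsection are bounded by one.

\begin{proposition}\label{smoothing}
If $|\Lambda(f_0,\dots,f_r)|\geq\eta$, then $|\widehat{f_0}(\xi)|\gtrapprox1$ for some integer $\xi$ with $|\xi|\lessapprox1$.
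\end{proposition}

We recall the uniformity norms of Gowers \cite{Gowers}. With $\mathcal C$ denoting complex conjugation,
\[
\Delta_hf(y)=\prod_{\omega\in\{0,1\}^q}\mathcal C^{|\omega|}f(y+\omega\cdot h)\quad(h\in\T^q),\qquad \|f\|_{U^q}^{2^q}=\iint\Delta_hf(y)\,dy\,dh .
\]
Suppose that $h_1,\dots,h_q$ are independent random variables, $|b_i|\leq1$, and $b_i$ does not depend on $h_i$. Then $q$ applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{box}
\Bigl|\EE_h\,\Phi(h)\prod_{i=1}^qb_i(h)\Bigr|^{2^q}\leq\EE_{h^0,h^1}\prod_{\omega\in\{0,1\}^q}\mathcal C^{|\omega|}\Phi(h^\omega).
\end{equation}
Here $h^0,h^1$ are independent copies of $h$, and $h^\omega=(h_i^{\omega_i})_i$.

\begin{lemma}\label{control}
If $|\Lambda(f_0,\dots,f_r)|\geq\eta$, then $\|f_j\|_{U^{r+1}}\gtrapprox1$ for every $j$.
\end{lemma}

\begin{proof}
By symmetry take $j=0$. Let $0<\theta\leq1/4$. By \eqref{nondegenerate}, the parameters $s$ with $|c_0-c_i|<\theta$ for some $i\ge1$ contribute at most $rM\theta^{1/r}$. Fix any other $s$.

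Let $h_1,\dots,h_r$ be independent and uniform on $[0,\theta]$. Replace $t$ by $t+\sum h_i$, at a cost of at most $2r\theta$, and replace $x$ by $x-\sum c_ih_i$. The argument of $f_j$ becomes $x+tc_j+\sum_i(c_j-c_i)h_i$, which for $j\geq1$ does not involve $h_j$. By \eqref{box} and H\"older's inequality in $x$, the $2^r$th power of the modulus of the average over $x$ and $h$ is at most
\[
\EE\int\Delta_uf_0(x)\,dx,\qquad u_i=(c_0-c_i)(h_i^1-h_i^0).
\]
The $u_i$ are independent, with densities at most $\theta^{-2}$ on $\T$. So this expression is at most
\[
\theta^{-2r}\int_{\T^r}\Bigl|\int\Delta_uf_0\Bigr|\,du\leq\theta^{-2r}\|f_0\|_{U^{r+1}}^{2^r}.
\]
Altogether $|\Lambda|\leq rM\theta^{1/r}+2r\theta+\theta^{-1}\|f_0\|_{U^{r+1}}$. Take $\theta=(\eta/(6rM))^r$.
\end{proof}

\begin{lemma}\label{lowering}
Let $0\leq l\leq r$, and suppose that $|\Lambda(f_0,\dots,f_l,e_{\xi_{l+1}},\dots,e_{\xi_r})|\geq\eta$ for some integers $\xi_j$.
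\begin{enumerate}[(a)]
\item We have $|\xi_j|\lessapprox1$ for all $j>l$.
\item If $l\geq1$, there is $\xi_l\in\Z$ with $|\Lambda(f_0,\dots,f_{l-1},e_{\xi_l},\dots,e_{\xi_r})|\gtrapprox1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $l$. For $l=0$, put $\xi_0=-\sum_{j\geq1}\xi_j$. Then
\begin{equation}\label{base}
\Lambda(f_0,e_{\xi_1},\dots,e_{\xi_r})=\widehat{f_0}(\xi_0)\int_\Sigma\int_{I(s)}e^{2\pi it\,\xi\cdot c(s)}\,dt\,d\nu(s).
\end{equation}
If $\xi\neq0$, split $\Sigma$ according to whether $|\xi\cdot c|\leq|\xi|^{1/2}$. The double integral has modulus at most $M|\xi|^{-1/(2r)}+|\xi|^{-1/2}$, which proves (a).

Let $l\geq1$ and assume (a) for $l-1$. It suffices to prove (b), since (a) for $l$ then follows. Write $f_j=e_{\xi_j}$ for $j>l$, and define
\[
F=\int_\Sigma\int_{I(s)}F_{s,t}\,dt\,d\nu(s),\qquad F_{s,t}(y)=\prod_{j\neq l}f_j\bigl(y+t(c_j(s)-c_l(s))\bigr).
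\]
With any $f$ in position $l$, the form equals $\int fF$. Taking $f=f_l$ gives $\|F\|_2\geq\eta$. Taking $f=\overline F$ and using Lemma \ref{control} gives $\|F\|_{U^{r+1}}\gtrapprox1$. We claim that for $1\leq q\leq r-1$,
\begin{equation}\label{step}
\|F\|_{U^{q+2}}\gtrapprox1\quad\Longrightarrow\quad\|F\|_{U^{q+1}}\gtrapprox1 .
\end{equation}
Granting this, $\sup_\xi|\widehat F(\xi)|^2\geq\|F\|_{U^2}^4\gtrapprox1$, which is (b).

To prove \eqref{step}, recall that $\|F\|_{U^{q+2}}^{2^{q+2}}=\int_{\T^q}\|\Delta_hF\|_{U^2}^4\,dh$. So there are a set $H\subset\T^q$ with $|H|\gtrapprox1$ and a measurable map $\phi:\T^q\to\Z$ such that
\begin{equation}\label{large}
\Bigl|\int\Delta_hF\cdot e_{\phi(h)}\Bigr|\gtrapprox1\qquad(h\in H).
\end{equation}
Remove the absolute value with a unimodular factor $\psi(h)$, and integrate over $H$. In $\Delta_hF$, expand the single factor with $\omega=(1,\dots,1)$ as an integral in $(s,t)$. Every other factor omits some $h_i$. For fixed $y,s,t$, apply \eqref{box} to
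\[
\Phi(h)=\mathbf 1_H(h)\,\psi(h)\,e_{\phi(h)}(y)\,\mathcal C^qF_{s,t}(y+h_1+\dots+h_q),
\]
and then use H\"older's inequality in $y,s,t$. To state the outcome, put
\[
\partial\phi=\sum_\omega(-1)^{|\omega|}\phi(h^\omega),\qquad \mathcal Df(y)=\prod_\omega\mathcal C^{|\omega|+q}f\Bigl(y+\sum_ih_i^{\omega_i}\Bigr).
\]
The operation $\mathcal D$ is multiplicative, commutes with translations, and turns characters into unimodular constants. We therefore obtain
\[
\iint_{\{h^\omega\in H\text{ for all }\omega\}}\bigl|\Lambda(\mathcal Df_0,\dots,\mathcal Df_{l-1},e_{\partial\phi},1,\dots,1)\bigr|\,dh^0\,dh^1\gtrapprox1 .
\]

By (a) for $l-1$, we have $|\partial\phi|\lessapprox1$ on a subset of this domain of measure $\gtrapprox1$. As $\partial\phi$ is an integer, it is constant on a further subset of measure $\gtrapprox1$. Fixing a suitable $h^1$, we find $H'\subset H$ with $|H'|\gtrapprox1$ on which $\phi$ agrees with a sum $\phi'=\phi_1+\dots+\phi_q$, where $\phi_i:\T^q\to\Z$ does not depend on $h_i$. By \eqref{large} and another application of \eqref{box},
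\begin{align*}
(\eta/M)^C\leq\int_{\T^q}\Bigl|\int\Delta_hF\cdot e_{\phi'(h)}\Bigr|^2dh
&=\iiint\Delta_h(\Delta_uF)(y)\prod_{i=1}^qe_{-\phi_i(h)}(u)\,dh\,dy\,du\\
&\leq\int_\T\|\Delta_uF\|_{U^q}\,du\leq\|F\|_{U^{q+1}}^2 .
\end{align*}
This proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smoothing}]
Apply Lemma \ref{lowering}(b) for $l=r,r-1,\dots,1$. Then use Lemma \ref{lowering}(a) with $l=0$, together with \eqref{base}.
\end{proof}

\subsection{Application to M\"obius maps}

Choose the map $g$ in \eqref{maps} at random, with $(y,\tau,\sigma)$ uniformly distributed, and read its values modulo one. We return to the notation of Section \ref{geometry section}. For Borel functions $F:\T\times[0,3]\to[0,1]$ and $f_j:\T\to[0,1]$, $j\in\mathcal I$, put
\[
\mathcal L(F,f)=\EE\Bigl[F\bigl(g(a_p),t\bigr)\prod_{j\in\mathcal I}f_j\bigl(g(a_j)\bigr)\Bigr].
\]
When $\delta\leq1$ is a power of two, let $\mathsf E_\delta$ denote averaging over the dyadic intervals of length $\delta$. On $F$ it acts in the first variable.

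\begin{proposition}\label{independence}
There are positive constants $C_n$ and $\alpha_n$, depending only on $n$, such that
\[
\bigl|\mathcal L(F,f)-\mathcal L(\mathsf E_\delta F,\mathsf E_\delta f)\bigr|\leq C_n\,\ell_{n-1}^{-2}\,\delta^{\alpha_n}.
\]
\end{proposition}

The bound does not involve $\ell_n$. We may therefore take $\delta$ much larger than the distance between $a_p$ and $a_n$. For $n=1$ the same definitions make sense with $\mathcal I=\emptyset$, and the left side vanishes.

\begin{proof}
Implicit constants depend only on $n$. By \eqref{coordinates},
\[
\mathcal L(F,f)=\frac1{|J|}\int_0^3\!\!\int_\T F\cdot Tf\,dx\,dt,\qquad
Tf(x,t)=\int_2^3\frac{\mathbf 1_{\kappa(\sigma)J}(t)}{\kappa(\sigma)}\prod_{j\in\mathcal I}f_j\bigl(x+tc_j(\sigma)\bigr)\,d\sigma .
\]
Expand $\|Tf\|_2^2$ as an integral over pairs $s=(\sigma,\sigma')$, and rescale $t$ by a factor of three. The result is $3\Lambda$, where each $f_j$ appears twice, $r=2m-1$, and
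\[
c(s)=3\bigl(c_j(\sigma),c_j(\sigma')\bigr)_{j\in\mathcal I},\qquad d\nu=\frac{d\sigma\,d\sigma'}{\kappa(\sigma)\kappa(\sigma')},\qquad I(s)=\tfrac13\bigl(\kappa(\sigma)J\cap\kappa(\sigma')J\bigr).
\]
A unit vector in $\R^{2m}$ has a coordinate of size at least $(2m)^{-1/2}$. Apply Lemma \ref{sublevel} in the corresponding variable, with the other one fixed. This gives \eqref{nondegenerate} with $M\lesssim\rho^{-2}$.

Let $\theta=\sqrt\delta$, and let $Pf(x)$ be the mean of $f$ over $[x,x+\theta]$. The $\xi$th Fourier coefficient of $f_j-Pf_j$ is $O(|\xi|\theta)$. By Proposition \ref{smoothing}, if one input of $T$ is $f_j-Pf_j$ and the others are bounded by one, then the output has $L^2$ norm $O(\rho^{-1}\theta^\alpha)$ for some $\alpha=\alpha(n)>0$. Changing one input at a time and using $|J|\geq\rho$, we get
\begin{equation}\label{mollify}
|\mathcal L(F,f)-\mathcal L(F,Pf)|\lesssim\rho^{-2}\theta^\alpha .
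\end{equation}

The function $T(Pf)$ is $O(1/\theta)$-Lipschitz in $x$. Replacing $F$ by $\mathsf E_\delta F$ in $\mathcal L(F,Pf)$ therefore costs $O(\rho^{-1}\delta/\theta)$. Since $|Pf_j-P\mathsf E_\delta f_j|\leq2\delta/\theta$, replacing $Pf$ by $P\mathsf E_\delta f$ costs $O(\delta/\theta)$. A second use of \eqref{mollify} removes $P$ and finishes the proof.
\end{proof}

\section{Proposition \ref{embedding}: Proof of the embedding}\label{embedding section}

Set
\[
\eta_n=2^{-n-1},\qquad \beta_0=\tfrac14,\qquad\beta_n=\tfrac14\eta_n^n\beta_{n-1}\qquad(n\geq1).
\]
Let $\delta_{n-1}$ be the power of two in $[\sqrt{\ell_n},2\sqrt{\ell_n})$. By \eqref{rapid}, $\delta_{n-1}\leq2\ell_{n-1}^{K_n/2}$, and $\ell_{n-1}\leq1/2$. We can therefore fix $K_1=22$ and choose $K_n\geq2n+20$, depending only on $n$, so that every rapid sequence satisfies
\begin{equation}\label{choice}
C_n\,\ell_{n-1}^{-2}\,\delta_{n-1}^{\alpha_n}\leq\beta_n\qquad(n\geq2).
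\end{equation}
These are the constants in \eqref{rapid}. They do not depend on $k$.

\subsection{Bad positions}

An \emph{$n$-cell} is a half-open dyadic interval of length $\delta_n$ in $\T$. For a cell $Q$ and $h\in\R$, let $R_h:Q\to Q$ be translation by $h$ modulo the length of $Q$.

Fix $N$. We define sets $B_i^n$ for $0\leq i\leq n\leq N$, each a union of $n$-cells. One should think of $B_i^n$ as the positions that $g(a_i)$ must avoid at resolution $\delta_n$. For every $i\leq N$, let $B_i^N=U$, the union of the $N$-cells that miss $E$ modulo one. Given the sets at level $n$, put $p=\pi(n)$, and let $Q$ be an $(n-1)$-cell.
\begin{itemize}
\item For $i<n$ with $i\neq p$, include $Q$ in $B_i^{n-1}$ if $|Q\setminus B_i^n|\leq\eta_n|Q|$.
\item Include $Q$ in $B_p^{n-1}$ if, for some $h\in\R$,
\begin{equation}\label{bad parent}
\bigl|\{x\in Q:\ x\notin B_p^n\text{ and }R_hx\notin B_n^n\}\bigr|\leq\eta_n|Q| .
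\end{equation}
\end{itemize}
The left side of \eqref{bad parent} is an affine function of $h$ between consecutive multiples of $\delta_n$. So if \eqref{bad parent} holds, it holds with some $h\in\delta_n\Z$.

\begin{lemma}\label{bad set}
$|B_0^0|\leq4(2k+1)|U|$.
\end{lemma}

\begin{proof}
We transport the mass of $B_0^0$ into $U$ and show that it cannot concentrate much on the way. We construct sets $S_i^n\subset B_i^n$, each a union of $n$-cells, starting from $S_0^0=B_0^0$. At step $n$, put
\[
S_i^n=S_i^{n-1}\cap B_i^n\qquad(i<n).
\]
For each $(n-1)$-cell $Q\subset S_p^{n-1}$, choose $h\in\delta_n\Z$ satisfying \eqref{bad parent}, and let
\[
L_Q=\{x\in Q:\ x\notin B_p^n,\ R_hx\in B_n^n\}.
\]
Let $L_n$ be the union of the sets $L_Q$, and let $S_n^n$ be the union of the sets $R_h(L_Q)$. Finally define
\[
w_n=\sum_{i\leq n}\mathbf 1_{S_i^n}.
\]

By the definition of the bad cells, at most a fraction $\eta_n$ of the mass is lost at step $n$. Since $\sum\eta_n=1/2$,
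\begin{equation}\label{first moment}
\int w_N\geq\tfrac12|B_0^0| .
\end{equation}

For the second moment, note that $L_n\subset S_p^{n-1}\setminus S_p^n$. Hence
\[
0\leq w_n\leq w_{n-1}+\bigl(\mathbf 1_{S_n^n}-\mathbf 1_{L_n}\bigr).
\]
On each $(n-1)$-cell, $w_{n-1}$ is constant and the term in parentheses has mean zero. The two are orthogonal, and so
\[
\int w_n^2\leq\int w_{n-1}^2+2|S_n^n| .
\]
As $n$ runs over the children of a fixed index $p$, the sets $L_n$ are disjoint subsets of $S_p^p$. Since $|S_n^n|=|L_n|$, we have $\sum_{\pi(n)=p}|S_n^n|\leq|S_p^p|$. Thus each generation of the tree contributes at most $|B_0^0|$ to $\sum_{n\geq1}|S_n^n|$. There are at most $k$ generations below the root, so
\begin{equation}\label{second moment}
\int w_N^2\leq(2k+1)|B_0^0| .
\end{equation}
The function $w_N$ is supported in $U$, which gives $(\int w_N)^2\leq|U|\int w_N^2$. The lemma now follows from \eqref{first moment} and \eqref{second moment}.
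\end{proof}

\subsection{Avoiding the bad positions}

Put $G_i^n=\T\setminus B_i^n$ for $i\geq1$, and $G_0^n=[\frac14,\frac34)\setminus B_0^n$. Each of these is a union of $n$-cells. We claim that
\begin{equation}\label{induction}
P_n:=\Pr\bigl(g(a_i)\in G_i^n\text{ for all }i\leq n\bigr)\geq\beta_n,\qquad0\leq n\leq N .
\end{equation}
Since $|U|\leq(32k+16)^{-1}$, Lemma \ref{bad set} gives $|B_0^0|\leq1/4$. As $g(a_0)$ is uniform on $\T$, the claim holds for $n=0$.

Assume it for $n-1$, and let $p=\pi(n)$ and $\delta=\delta_{n-1}$. By \eqref{coordinates}, $P_n=\mathcal L(F,f)$, where
\[
F(x,t)=\mathbf 1_{G_p^n}(x)\,\mathbf 1_{G_n^n}(x+td_n),\qquad f_j=\mathbf 1_{G_j^n}.
\]
By the definition of the bad cells, $\mathsf E_\delta f_j\geq\eta_n$ on $G_j^{n-1}$. Now let $Q\subset G_p^{n-1}$ be an $(n-1)$-cell, and let $0\leq t\leq3$. Then \eqref{bad parent} fails for $h=td_n$. Also $R_hx=x+h$ outside a subset of $Q$ of measure at most
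\[
|h|\leq6\ell_n\leq6\sqrt{\ell_n}\,|Q|\leq\tfrac12\eta_n|Q|,
\]
by \eqref{tails}. Hence $\mathsf E_\delta F\geq\eta_n/2$ on $G_p^{n-1}\times[0,3]$. Proposition \ref{independence} and \eqref{choice} yield
\[
P_n\geq\tfrac12\eta_n^nP_{n-1}-\beta_n\geq\beta_n,
\]
and \eqref{induction} is proved.

In particular $P_N>0$. So for every $N$ there is a map $g_N$ of the form \eqref{maps} such that $g_N(a_0)\in[\frac14,\frac34]+\Z$ and $g_N(a_i)$ lies within $\delta_N$ of $E+\Z$ for all $i\leq N$. The parameter set in \eqref{maps} is compact and $E+\Z$ is closed. A limit $g$ of these maps therefore sends every $a_i$ into $E+\Z$.

After adding an integer, $g(a_0)\in[\frac14,\frac34]$. The image of the family has diameter less than $1/4$, so it lies in $(0,1)$, and hence in $E$. This proves Proposition \ref{embedding}.\qed

\section{Proposition \ref{avoidance}: Construction of the avoiding sets}\label{avoidance section}

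Let $X$ be a $\lambda$-thin configuration of height $k$, with the notation of Section \ref{reduction}. Given $b\neq0$ and phases $\omega_v\in\R/4\Z$, define
\[
\Theta(z)=\bigl(\theta_v(z)\bigr)_{|v|<k},\qquad \theta_v(z)=\frac z{bD_v}+\omega_v\in\R/4\Z .
\]
If the phases are independent and uniform, then so are the coordinates of $\Theta(z)$, for each fixed $z$. By Fubini's theorem, for every open set $W$ there is a choice of phases with
\begin{equation}\label{pullback}
\bigl|[0,1]\cap\Theta^{-1}(W)\bigr|\leq\Pr(W).
\end{equation}

Let $g$ be $C^1$ on the convex hull of $X$. We walk down the binary tree from the root, moving from $v$ to $v0$ if $\theta_v(g(x_v))\in[0,2]$, and to $v1$ otherwise. Recall that $x_{v0}=x_v$. In the two cases, respectively,
\begin{equation}\label{walk}
\theta_v(g(x_{v0}))\in[0,2],\qquad\theta_v(g(x_{v1}))\in[2+t_v,4+t_v],\qquad\text{where }t_v=\frac{g(x_{v1})-g(x_v)}{bD_v}.
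\end{equation}
The walk ends at a word $w$ of length $k$. Let $z=g(x_w)\in g(X)$. For each edge $(v,vi)$ of the walk, thinness gives
\begin{equation}\label{drift}
\operatorname{dist}\bigl(\theta_v(z),\theta_v(g(x_{vi}))\bigr)\leq\lambda\,\frac{\sup|g'|}{|b|}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{avoidance}(b)]
Take $b=1$ and $\lambda=1/(8k)$. Enlarge the two arcs in \eqref{open}, at time $t=1$, to their open $3/k$-neighbourhoods. Let $W$ be the event that an open path then reaches level $k$. By Lemma \ref{survival}, $\Pr(W)\leq C/k$.

If $g$ is nearly isometric, then $|t_v-1|\leq1/k$, and the right side of \eqref{drift} is at most $1/k$. So $\Theta(z)\in W$ by \eqref{walk}. Choose the phases as in \eqref{pullback} and take $E=[0,1]\setminus\Theta^{-1}(W)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{avoidance}(a)]
For an integer $M\geq1$, let $\mathcal G_M$ consist of the maps that are $C^2$ on the $1/M$-neighbourhood of $A$ and satisfy $2^{-M}\leq|g'|\leq2^M$ and $|g''|\leq2^M$ there. Every map in Theorem \ref{main}(a) belongs to some $\mathcal G_M$.

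The sets $\Gamma_k$ of Section \ref{times} are compact. By Proposition \ref{no times}, we can choose $k$ and then $\zeta>0$ so that the open $\zeta$-neighbourhood $W$ of $\Gamma_k$, in the supremum metric, satisfies
\[
\Pr(W)\leq\frac{2^{-M}\epsilon}{4M+2}.
\]
Take a $\lambda$-thin configuration $X\subset A$ of height $k$, with $\lambda<1/M$ and $2\cdot4^M\lambda<\zeta$. For each of the $4M+2$ numbers $b=\pm2^i$, $|i|\leq M$, choose phases as in \eqref{pullback}. Let $U_M$ be the union of the resulting open sets $\Theta^{-1}(W)$. Then $|U_M\cap[0,1]|\leq2^{-M}\epsilon$.

Given $g\in\mathcal G_M$, write $g'(x_\emptyset)=bt$ with $b$ as above and $t\in[1,2]$. Then $|t_v-t|\leq4^M\lambda$ for every $v$, and the right side of \eqref{drift} is at most $4^M\lambda$. By \eqref{walk}, we can change each coordinate of $\Theta(z)$ by less than $\zeta$ so that every edge of the walk is open at the single time $t$. Hence $\Theta(z)\in W$, and $g(A)$ meets $U_M$. The compact set $E=[0,1]\setminus\bigcup_MU_M$ has the required properties.
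\end{proof}

\end{document}
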